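\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}[thm]{Question}

\newcommand{\KS}{\mathsf{KS}}
\newcommand{\KSp}{\mathsf{KS}^{+}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sg}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\trie}[1]{\langle #1\rangle}

\title{On Simulating Dag-like Proofs in Deep Inference\\ without Cocontraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which dag-like proofs can be simulated in $\KS$, the deep inference system with neither cut nor cocontraction. Das gave polynomial simulations of the tree-like and multiset versions of Resolution and Resolution$(f)$. We show that a dag-like Resolution refutation of size $s$ and width $w$ yields a $\KS$ proof of size $s^{O(1)}w^{O(w)}$. This is polynomial up to width $O(\log s/\log\log s)$. At quasipolynomial cost we also simulate dag-like Resolution$(f)$ for polylogarithmic $f$, and dag-like sequent proofs of polylogarithmic depth that lack either cuts or logical axioms. When both are present, polynomial simulation fails already for cuts on DNFs and CNFs.
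\end{abstract}

\section{Introduction}

In deep inference, rules may be applied anywhere inside a formula. The basic system for classical propositional logic is $\KS$ \cite{BT}. Adding cut makes it equivalent to Frege systems \cite{BG}, and adding only cocontraction, $A\to A\wedge A$, gives a quasipolynomial simulation of them \cite{Jer,BGGP}. Cocontraction is what allows a derived formula to be used twice, so one may ask how much dag-like reasoning survives without it.

Das \cite{Das15} showed that $\KS$ polynomially simulates the tree-like and multiset versions of Resolution and of Kraj\'\i\v cek's Resolution$(f)$ \cite{Kra}. He also showed that bounded-depth Frege systems do not polynomially simulate $\KS$. The conference version \cite{Das12} had claimed simulations of dag-like Resolution and of dag-like cut-free Gentzen systems, but both claims were withdrawn in \cite{Das15}. Later work gave quasipolynomial $\KS$ proofs of the pigeonhole principle \cite{Das14} and of translations of theorems of a positive bounded arithmetic \cite{Das16}. Here we return to the dag-like systems.

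In Sect.~\ref{narrow} we translate a Resolution refutation of size $s$ and width $w$ into a $\KS$ proof of size $s^{O(1)}w^{O(w)}$, with no assumption on the shape of the refutation. The exponent of $s$ does not depend on $w$. Already at constant width, dag-like refutations can be exponentially shorter than tree-like ones \cite{BIW}.

In Sect.~\ref{ext} we remove the tree-like and multiset hypotheses from Das's theorem on Resolution$(f)$, at cost $s^{O(f\log s)}$. The same argument simulates dag-like sequent proofs of depth $j$ in size $s^{O((j+1)\log s)}$, provided they have no cuts or no logical axioms.

In Sect.~\ref{limit} we find a limit to such simulations at depth two. For all $j\ge2$ and $\epsilon>0$ there are CNFs with depth-$j$ refutations of size $s$ whose negations need $\KS$ proofs of size $2^{\Omega(\log^{(j+2)/3-\epsilon}s)}$. So polynomial simulation fails at depth $2$, and the bound of Sect.~\ref{ext} fails at depth $5$ if both cuts and axioms are allowed. We neither prove nor refute a polynomial simulation of Resolution of unrestricted width.

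Both simulations end with an appeal to Das's normalisation theorem for atomic flows. Sect.~\ref{narrow} borrows the dyadic intervals of Fenwick trees \cite{Fen}, and Sect.~\ref{ext} uses Savitch's recursion \cite{Sav}. The lower bound uses the parallel sum of Anderson and Duffin \cite{AD}. Its operators are in the spirit of the almost commuting strategies of Coudron and Vidick \cite{CV}. The accompanying upper bound adapts the usual small-depth refutations of Tseitin formulae, cf.\ \cite{GIRS}.

\section{Deep inference and paths in atomic flows}

Formulae are built from literals, $\top$ and $\bot$ by $\wedge$ and $\vee$, and $\bar A$ is the De Morgan dual of $A$. The system $\KS$ has the rules of identity, weakening, contraction, switch and medial, each applicable in any context:
\[
\begin{gathered}
\top\to a\vee\bar a,\qquad \bot\to a,\qquad a\vee a\to a,\\
A\wedge(B\vee C)\to(A\wedge B)\vee C,\qquad
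(A\wedge B)\vee(C\wedge D)\to(A\vee C)\wedge(B\vee D).
\end{gathered}
\]
It also has a rule $=$, generated by associativity, commutativity and the equations $A\vee\bot=A$, $A\wedge\top=A$, $\top\vee\top=\top$ and $\bot\wedge\bot=\bot$. The system $\KSp$ adds coweakening $a\to\top$ and cocontraction $a\to a\wedge a$. The cut is $a\wedge\bar a\to\bot$.

A \emph{proof} is a derivation from $\top$, and its size is its number of atom occurrences. As in \cite{Das15}, derivations may be composed by connectives. Writing them as sequences of steps changes the size only polynomially. The structural rules extend to arbitrary formulae at polynomial cost, acting once on each atom \cite{BT}. The \emph{dual} of a derivation is obtained by turning it upside down and negating every formula. To \emph{simulate} a refutation of a CNF $F$ is to prove $\bar F$.

The \emph{atomic flow} of a derivation is the graph that traces its atom occurrences \cite{GG}. By a \emph{path} we mean a downward directed path in this graph. Paths branch only at cocontractions.

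\begin{thm}[Das]\label{norm}
Let $\Phi$ be a $\KSp$ proof in which $X$ paths lead from identity steps to the conclusion. Then a $\KS$ proof of the same conclusion can be constructed in time polynomial in $|\Phi|+X$.
\end{thm}
\begin{proof}
See \cite[Sect.~3]{Das15}, where the bound is stated for the number of open $\mathsf{ai}$-paths. In a $\KSp$ proof such a path consists of two paths from one identity step, so there are at most $X^2$ of them.
\end{proof}

\begin{lem}\label{basic}
The following have polynomial-size $\KSp$ derivations without identities.
\begin{enumerate}
\item \emph{Insertion:} from $C\wedge\xi\{\top\}$ to $\xi\{C\}$, for any context $\xi$, copying no atom.
\item \emph{Merging:} from $(C\wedge B)\vee(C\wedge D)$ to $C\wedge(B\vee D)$, copying no atom.
\item \emph{Distribution:} from $C\wedge\bigvee_{i\le r}D_i$ to $\bigvee_{i\le r}(C\wedge D_i)$, with $r$ paths from each atom of $C$ and one from each other atom.
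\end{enumerate}
\end{lem}
\begin{proof}
Insertion uses a switch at each disjunction above the hole. Merging is a medial followed by a contraction. For distribution, make $r$ copies of $C$ and insert them.
\end{proof}

\section{A polynomial simulation of narrow Resolution}\label{narrow}

Clauses are sets of literals, and the rules are weakening and resolution. The \emph{width} of a refutation is the size of its largest clause. Fix a refutation of $F$ with $s\ge2$ lines and width $w\ge1$, and let $m=\lceil\log_2s\rceil$.

We view it as a dag rooted at the empty clause, in which the children of a line are its premisses. Let $t_v$ be the set of duals of the literals of the line $v$. The root has $t_v=\emptyset$, and at a leaf $\bigwedge t_v$ is a disjunct of $\bar F$. Every other node $v$ has a variable $x$ and children $u,u'$ with
\[
t_u\subseteq t_v\cup\{x\},\qquad t_{u'}\subseteq t_v\cup\{\bar x\}.
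\]
For a weakening we take $u=u'$.

The obvious $\KSp$ proof walks down this dag carrying $t_v$. It copies a literal at every branching, and so may have exponentially many paths. We instead store the sets $t_v$ in a trie, with older literals nearer the root. A literal then has to move when an older one is dropped, which happens fewer than $w$ times. Time stamps will let us make each such move just once for all the nodes concerned, at the price of $m$ further moves.

\subsection{States}

For $\tau\ge1$, let $\tau^+$ be $\tau$ plus the largest power of $2$ dividing $\tau$, and call $[\tau,\tau^+)$ the \emph{span} of $\tau$. Spans are dyadic intervals. So at most $m$ spans contain a given $T<2^m$, and of any two that do, the one starting later lies inside the other. Also, the sequence $\tau,\tau^+,\tau^{++},\dots$ has at most $m$ terms below $2^m$.

\begin{defi}[States and transitions]
An \emph{entry} is a triple $(\tau,i,a)$ of a \emph{stamp} $\tau$, an \emph{index} $i\le w$ and a literal $a$. A \emph{state} will be a word
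\[
\alpha=e_1\cdots e_k\,(T,w+1,v),
\]
where the literals of the entries $e_1,\dots,e_k$ list $t_v$ without repetition. The last, \emph{terminal}, letter records a time $T$ and a node $v$.

The states are generated from the initial state $(0,w+1,\mathrm{root})$ by \emph{transitions}. If $v$ is not a leaf, then $\alpha$ has a transition for each child $u$, whose target is obtained as follows.
\begin{enumerate}
\item Delete the entries whose literals are not in $t_u$. If $t_u\setminus t_v$ contains a literal, append an entry for it.
\item \emph{Renew} the appended entry, and every entry whose stamp has $\tau^+=T+1$. That is, give it the stamp $T+1$, and its current position as index.
\item Replace the terminal letter by $(T+1,w+1,u)$.
\end{enumerate}
If $v$ is a leaf, then $\alpha$ has a single \emph{final} transition, to the word $\infty\alpha$. Here $\infty$ is a new letter, and $\infty\alpha$ is not a state.

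Every entry of a target, except an appended one, has an \emph{origin}: the position in $\alpha$ that it comes from.
\end{defi}

We order letters lexicographically, using any fixed order on third components.

\begin{obs}\label{states}
\leavevmode
\begin{enumerate}
\item The letters of a state increase, and the span of each of its stamps contains its time. If an entry is renewed in a transition, then so are all later surviving entries.
\item In a non-final transition, the target has the larger letter at the first position where it differs from the source. The entries before that position have origins $1,2,\dots$.
\item There are at most $s^2(w^2m)^w$ states.
\end{enumerate}
\end{obs}
\begin{proof}
The first item follows by induction on the time, since the spans containing $T$ are nested. For the second, each letter of the target is either an unchanged entry of the source or has first component $T+1$, and the unchanged entries keep their order. For the third, choose $v$ and $T<s$, and then an order, stamps and indices for the literals of $t_v$.
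\end{proof}

\subsection{Derivations on tries}

We allow an entry to be \emph{marked} by a number, which makes it a different letter. Let $\lit(c)$ be the literal of $c$ if $c$ is an unmarked entry, and $\top$ for every other letter. A mark will record that the literal is still to be supplied.

For a set $W$ of words, none a prefix of another, define a formula $\trie W$ as follows. If $W$ contains just the empty word, it is $\top$. Otherwise
\[
\trie W=\bigvee_c\big(\lit(c)\wedge\trie{\{\gamma:c\gamma\in W\}}\big),
\]
over the first letters $c$ of words in $W$. Its atom occurrences sit at \emph{nodes}, the prefixes of words in $W$. Repeated merging derives $\trie{W\cup W'}$ from $\trie W\vee\trie{W'}$, provided that no word of the union is a prefix of another. This copies nothing and leaves each atom at its node.

\begin{defi}
Let $p$ be a prefix of a state. Put $\In(p)=\trie{\{\gamma:p\gamma\text{ is a state}\}}$.

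A transition \emph{leaves} $p$ if its source begins with $p$, and either it is final or its target does not begin with $p$. Its \emph{$p$-marking} is its target, with every entry of origin $i\le|p|$ marked by $i$. Put $\Out(p)=\trie W$, where $W$ is the set of $p$-markings of the transitions that leave $p$.
\end{defi}

\begin{lem}\label{inout}
There are $\KSp$ derivations $\Phi_p$ from $\In(p)$ to $\Out(p)$, of size polynomial in $w$ and the number of states. Atoms are copied only in the supply steps described below.
\end{lem}
\begin{proof}
We use induction on $p$, from longer prefixes to shorter ones.

If $p$ is a state then $\In(p)=\top$, and every entry of a $p$-marking is marked unless it was appended. So up to $=$, $\Out(p)$ is $\top$, or $x\vee\bar x$, or the latter with one literal replaced by $\top$. It follows by identity and coweakening.

Otherwise $\In(p)=\bigvee_c(\lit(c)\wedge\In(pc))$. Introduce $\Out(p)$ as a further disjunct by weakening. We then remove the disjuncts $\lit(c)\wedge\In(pc)$ in increasing order of $c$. Write $q=pc$, and apply $\Phi_q$ to obtain $\lit(c)\wedge\Out(q)$.

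\emph{Supply.} Make one copy of $\lit(c)$ for each node of $\Out(q)$ whose last letter is marked $|q|$, and insert it there. If there is no such node, coweaken $\lit(c)$. Erase the marks $|q|$ and merge the nodes that become equal. The result is $\trie W$, where $W$ consists of the targets of the transitions leaving $q$, with marks only on entries of origin at most $|p|$.

\emph{Sort.} Split $W$ into the set $W_1$ coming from transitions that leave $p$, and the rest $W_2$. By Obs.~\ref{states}, a word in $W_2$ begins with the letters of $p$, marked $1,\dots,|p|$. It continues with a letter larger than $c$ and has no further marks. No word in $W_1$ has this marked prefix. Since marked letters contribute $\top$, the rule $=$ turns $\trie W$ into $\trie{W_1}\vee\trie{W_2'}$, where $W_2'$ is $W_2$ with the prefix removed. Merge $\trie{W_1}$ into $\Out(p)$, and merge $\trie{W_2'}$ into the disjuncts for the letters larger than $c$.

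After the last letter, only $\Out(p)$ remains. Each $\Phi_q$ is used once, and the other steps act on tries of polynomial size. This gives the size bound.
\end{proof}

\begin{thm}\label{main}
A Resolution refutation of $F$ of size $s$ and width $w$ can be transformed into a $\KS$ proof of $\bar F$ in time $s^{O(1)}w^{O(w)}$.
\end{thm}
\begin{proof}
Let $\varepsilon$ be the empty word. The initial state has no entries, so $\In(\varepsilon)$ follows from $\top$ by weakening. Apply $\Phi_\varepsilon$. Its conclusion is the unmarked trie of the targets of final transitions. Distributing it into a DNF gives a disjunction of terms $\bigwedge t_v$ with $v$ a leaf. In this last step the number of paths from each atom is at most the number of states. Contraction and weakening now give $\bar F$.

It remains to count the paths in $\Phi_\varepsilon$ from an identity step. Each of its two atoms, unless coweakened, is carried without copying to a node $q$ of the trie of states. An atom at $q$ is copied only in the supply step for $q$, once to each node of $\Out(q)$ whose last letter is marked $|q|$. Each copy is then carried, again without copying, to the node obtained by erasing the marks. Call this a \emph{move}.

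The node of $\Out(q)$ used in a move has one of two forms.
\begin{itemize}
\item It begins with $\infty$. Then it is determined by $q$, and the move is the last one.
\item It consists of surviving entries of $q$, ending with the last entry of $q$. Then it is determined by the set of earlier entries that were deleted, and by whether the last entry was renewed. Indeed, if it was not renewed then no earlier entry was. If it was, and had stamp $\tau$, then the new time is $\tau^+$, which determines all the new stamps and indices.
\end{itemize}
In the second case the transition leaves $q$, so some earlier entry is deleted or the last entry is renewed.

Along a path, no new entry ever appears in front of the atom. So fewer than $w$ moves delete an entry, at most $m$ moves renew it, and there are at most $w+m$ moves in all. The path is determined by the number of moves, by which of them renew, and by the move, if any, that deletes each earlier entry. Hence each atom created by an identity starts at most $2^{w+m}(w+m+1)^{w+1}$ paths.

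By Obs.~\ref{states}, Lemma~\ref{inout} and Thm.~\ref{norm}, we obtain a $\KS$ proof in time $s^{O(1)}(w+m)^{O(w)}$. Finally, $m^w\le w^{2w}$ if $m\le w^2$, and otherwise $m^w\le m^{\sqrt m}=O(s)$.
\end{proof}

\begin{cor}
\leavevmode
\begin{enumerate}
\item $\KS$ polynomially simulates Resolution refutations of size $s$ and width $O(\log s/\log\log s)$. For width $O(\log s)$ the size is $s^{O(\log\log s)}$.
\item If a CNF $F$ in $n$ variables has a refutation of width $w$, then $\bar F$ has a $\KS$ proof of size $|F|^{O(1)}n^{O(w)}$.
\end{enumerate}
\end{cor}
\begin{proof}
For the second item, $w\le2n$ and there are only $n^{O(w)}$ clauses of width at most $w$.
\end{proof}

\section{Extensions of Resolution and cut-free Gentzen systems}\label{ext}

We take Resolution$(f)$ as it is defined in \cite{Das15}. Lines are sets of terms, that is, of conjunctions of at most $f$ literals. Besides weakening, the rules are
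\[
\frac{\Gamma\cup\{A\}\qquad\Delta\cup\{B\}}{\Gamma\cup\Delta\cup\{A\wedge B\}},
\qquad\qquad
\frac{\Gamma\cup\{a_1\wedge\dots\wedge a_k\}\qquad\Delta\cup\{\bar a_1,\dots,\bar a_k\}}{\Gamma\cup\Delta}.
\]
This formulation has no logical axioms and no $\wedge$-elimination.

\begin{defi}[Sequent calculus]
Connectives may have any number of arguments, and are bracketed arbitrarily when read in $\KS$. The \emph{depth} of a formula is its nesting of connectives, so that a DNF has depth $2$. Sequents are finite sets of formulae. We have the \emph{axioms} $\{a,\bar a\}$, weakening, and the rules
\[
\frac{\Gamma\cup\{B_1,\dots,B_r\}}{\Gamma\cup\{\bigvee_iB_i\}},\qquad
\frac{\Gamma\cup\{B_1\}\ \cdots\ \Gamma\cup\{B_r\}}{\Gamma\cup\{\bigwedge_iB_i\}},\qquad
\frac{\Gamma\cup\{B\}\qquad\Gamma\cup\{\bar B\}}{\Gamma}\ \text{(cut)}.
\]
Derivations are dag-like. Their size is their number of symbols, and their depth is the largest depth of a formula in them. A \emph{refutation} of a CNF derives the empty sequent, using the clauses as further initial sequents.
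\end{defi}

Read from the conclusion, all these proofs take formulae apart and never reassemble them. We isolate this property.

\begin{defi}[Token dags]
A \emph{token} is an object with a formula and a \emph{rank} in $\{0,\dots,h\}$. We identify a set of tokens with the conjunction of their formulae.

A \emph{token dag} is a rooted dag with a set $t_v$ of tokens at each node. Some nodes without children are designated as \emph{leaves}. Every other node $v$ is of one of two kinds.
\begin{itemize}
\item It is \emph{idle}: it has one child $u$, and $t_u\subseteq t_v$.
\item It \emph{opens} a token $B\in t_v$. It has children $u_1,\dots,u_r$, and sets $N_i$ of tokens of lower rank than $B$ with $t_{u_i}\subseteq t_v\cup N_i$. It comes with a derivation from $B$ to $\bigvee_iN_i$ that uses only weakening, coweakening and $=$.
\end{itemize}
The size of the dag counts all of this data.
\end{defi}

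\begin{lem}\label{tokens}
Given a token dag of size $s$, we can construct a $\KSp$ derivation without identities from $t_{\mathrm{root}}$ to $\bigvee_{v\text{ a leaf}}t_v$. It has size $s^{O(\log s)}$, and $s^{O((h+1)\log s)}$ paths from its premiss to its conclusion.
\end{lem}
\begin{proof}
Give each leaf a loop, so that it behaves as an idle node. Let $R_k(v)$ be the set of nodes reachable from $v$ in exactly $2^k$ steps, and let $m=\lceil\log_2s\rceil$. For $k\le m$ we construct derivations
\[
\Phi_k(v):\quad t_v\ \longrightarrow\bigvee_{u\in R_k(v)}(t_u\setminus t_v).
\]
For $k=0$, open the token if there is one, coweaken what is not needed, and contract repeated disjuncts. For $k>0$ we proceed in three steps.
\begin{enumerate}
\item Copy $t_v$, and apply $\Phi_{k-1}(v)$ to one copy. Distribute the other, to obtain $\bigvee_{y}(t_v\wedge(t_y\setminus t_v))$ over $y\in R_{k-1}(v)$.
\item In the disjunct for $y$, copy $t_y\setminus t_v$. From $t_v$ and one copy form $t_y$ by coweakening, and apply $\Phi_{k-1}(y)$.
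\item Distribute the remaining copy, to obtain $\bigvee_u((t_y\setminus t_v)\wedge(t_u\setminus t_y))$. Coweaken each disjunct to $t_u\setminus t_v$, and contract over $y$.
\end{enumerate}
The size $S_k$ satisfies $S_k\le(s+1)S_{k-1}+s^{O(1)}$, so $S_m=s^{O(\log s)}$.

Put $x=(3s)^{-m}$. Give weight $x^{i-i'}$ to a path from a premiss token of rank $i$ to a conclusion token of rank $i'$. Let $W_k$ be the largest total weight of the paths from a single atom in the premiss of some $\Phi_k(v)$. Opening lowers the rank, so $W_0\le x$.

For $k>0$, a path passes through $\Phi_{k-1}(v)$, or through some $\Phi_{k-1}(y)$, or through both. In the first two cases it also passes through one distribution. Weights multiply along a path, so
\[
W_k\le2sW_{k-1}+W_{k-1}^2.
\]
By induction, $W_k\le(3s)^{k-m}\le1$. Every path has weight at least $x^h$, so each atom starts at most $(3s)^{mh}$ paths.

Finally, $R_m(\mathrm{root})$ consists of leaves. Distribute a spare copy of $t_{\mathrm{root}}$ over the conclusion of $\Phi_m(\mathrm{root})$, and finish by coweakening and weakening.
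\end{proof}

\begin{thm}\label{quasi}
$\KS$ simulates the following dag-like proofs of size $s$.
\begin{enumerate}
\item Resolution$(f)$ refutations, in size $s^{O(f\log s)}$.
\item Sequent refutations of depth $j$ without axioms, in size $s^{O((j+1)\log s)}$.
\item Cut-free sequent proofs of depth $j$, in size $s^{O((j+1)\log s)}$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case the nodes are the lines, the root is the last line, and the children of a line are its premisses. The set $t_v$ consists of the duals of the formulae in $v$, together with a fixed set $P$ of tokens. Weakenings are idle nodes.

For (2), let the rank of a token be its depth. Let $P$ contain a token $B\vee\bar B$ of rank $j+1$ for each cut formula $B$. A logical rule opens the dual of its principal formula, and a cut opens $B\vee\bar B$. At a leaf, $t_v$ contains the literals of a disjunct of $\bar F$. Derive $P$ by identities, and apply Lemma~\ref{tokens}. Coweakening, contraction and weakening then give $\bar F$. Thm.~\ref{norm} gives the bound.

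For (1), the dual of a term is a clause, and we let its rank be its number of literals. Consider a $\wedge$ step. If $A\wedge B$ coincides with $A$ or $B$, the step is a weakening. Otherwise it opens the dual of $A\wedge B$ into $\bar A$ and $\bar B$, which have lower rank. For each resolved term $A=a_1\wedge\dots\wedge a_k$, put in $P$ a token $A\vee\bar A$ of rank $f+1$. The resolution step opens it into $\{a_1,\dots,a_k\}$ and $\{\bar A\}$. We conclude as before.

For (3), let $A$ be the conclusion, let $P=\{\bar A\}$, and let ranks be depths. At a leaf, $t_v$ contains a pair $a,\bar a$. So Lemma~\ref{tokens}, followed by coweakenings and cuts, derives $\bot$ from $\bar A$ without identities. The dual derivation is a $\KSp$ proof of $A$. Its paths from identities to the conclusion are the reversals of the paths from $\bar A$ to the cuts. Apply Thm.~\ref{norm}.
\end{proof}

\section{A limit at depth two}\label{limit}

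We now allow both axioms and cuts.

\begin{thm}\label{lower}
For all $j\ge2$ and $\epsilon>0$ there are CNFs $F_k$ with depth-$j$ refutations of size $2^{O(k)}$, such that every $\KS$ proof of $\bar F_k$ has size $2^{\Omega(k^{(j+2)/3-\epsilon})}$.
\end{thm}

\subsection{An interpretation of $\KS$ by operators}

Operators act on a finite-dimensional real inner product space, and $\preceq$ is the positive semidefinite order. An operator $Y$ is \emph{accretive} if $\langle u,Yu\rangle\ge0$ for all $u$. This holds whenever $\|Y-I\|\le1$. It is preserved by sums, transposes, inverses and the maps $Y\mapsto N^{\mathsf T}YN$.

The \emph{parallel sum} of positive definite operators is $B:C=(B^{-1}+C^{-1})^{-1}$. It satisfies \cite{AD}
\[
\langle u,(B:C)u\rangle=\min_{u_1+u_2=u}\big(\langle u_1,Bu_1\rangle+\langle u_2,Cu_2\rangle\big),
\]
and the minimum is attained when $Bu_1=Cu_2$. Hence it is monotone, and
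\begin{equation}\label{med}
(A+B):(C+D)\succeq(A:C)+(B:D).
\end{equation}
Call a set of positive definite operators \emph{compatible} if $AC^{-1}B$ is accretive for all its members $A,B,C$.

\begin{lem}\label{closure}
The closure of a compatible set under $+$, $:$ and positive multiples is compatible. Members of a compatible set satisfy
\begin{equation}\label{swi}
A+(B:C)\succeq(A+B):C.
\end{equation}
\end{lem}
\begin{proof}
The product $AC^{-1}B$ is linear in each of $A$, $C^{-1}$ and $B$. Its inverse is linear in each of $A^{-1}$, $C$ and $B^{-1}$. So accretivity is preserved by both sums in each position, and we close the three positions in turn.

For \eqref{swi}, write $u=u_1+u_2$ with $Bu_1=Cu_2$. Then $\langle u_1,Au_2\rangle=\langle u_1,AC^{-1}Bu_1\rangle\ge0$, so $\langle u_1,Au_1\rangle\le\langle u,Au\rangle$. Use this splitting in the minimum for $(A+B):C$.
\end{proof}

\begin{lem}\label{sound}
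Suppose that operators $X_a$, one for each literal, form a compatible set together with $I$, and that $X_a:X_{\bar a}\preceq2I$. Define $\val(A)$ by reading $a$ as $X_a$, $\wedge$ as $+$ and $\vee$ as $:$. If $A$ has a $\KS$ proof with $N$ identity and weakening steps, then $\val(A)\preceq2N^2I$.
\end{lem}
\begin{proof}
Read $\top$ as $0$ and $\bot$ as $\infty$, with $B:0=0$ and $B:\infty=B$. When an argument is $0$ or $\infty$, \eqref{med} and \eqref{swi} reduce to instances of $B:C\preceq B\preceq B+C$, so they still hold.

Write the proof as a sequence of steps. Give each atom occurrence weight $1$ when it is created, and add the weights at a contraction. All weights are at most $N$. Evaluate each line by reading an occurrence of $a$ with weight $c$ as $X_a/c$.

Contraction and $=$ preserve the value. Weakening, medial and switch do not increase it, by \eqref{med} and \eqref{swi}. An identity replaces a value $0$ by one that is at most $2I$. By \eqref{swi} and induction on the context, the value of the line grows by at most $2I$. So the last line has value at most $2NI$. That value is at least $\val(A)/N$.
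\end{proof}

\subsection{The formulae}

We disguise a Tseitin formula on a grid. Its edge bits can be read only after a sign has been chosen for a label on each face.

\begin{lem}\label{graph}
For $k\ge3$ and $\ell\ge1$ there is a graph $\Gamma$ of degree at most $3$ on $\ell\,2^{O(k)}$ vertices, with an involutive automorphism $y\mapsto-y$, such that:
\begin{enumerate}
\item $\dist(y,-y)\ge k\ell$ for all $y$;
\item its Laplacian satisfies $\langle\psi,\Delta\psi\rangle\ge\|\psi\|^2/(44\ell^2)$ whenever $\psi(-y)=-\psi(y)$ for all $y$.
\end{enumerate}
\end{lem}
\begin{proof}
There is a cubic graph of girth at least $k$ on $2^{O(k)}$ vertices \cite{ES}. By \cite{MSS}, every cubic graph has a signing whose signed adjacency matrix has all eigenvalues at most $2\sqrt2$. Take the corresponding double cover. On odd functions its Laplacian is at least $3-2\sqrt2>1/6$. Let $\Gamma$ be this cover with every edge replaced by a path of length $\ell$.

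A shortest path from $y$ to $-y$ projects to a closed walk without backtracking. This contains a cycle, which gives (1).

For (2), let $Q=\langle\psi,\Delta\psi\rangle$ and let $\psi_0$ be the restriction of $\psi$ to the original vertices. Cauchy--Schwarz along the paths gives $\|\psi_0\|^2\le6\ell Q$. Comparing each new vertex with an end of its path gives $\|\psi\|^2\le7\ell\|\psi_0\|^2+2\ell^2Q\le44\ell^2Q$.
\end{proof}

Fix $j\ge2$ and $n\ge4$. Constants may depend on both, and $k$ is large. For a sufficiently small constant $\eta>0$, put
\[
L=\lfloor(k^j/n)^{1/(n-1)}\rfloor,\qquad D=L^{n-2}/20,\qquad
\ell=\lfloor\eta(D/k)^{1/3}\rfloor,\qquad r=\lfloor k\ell/9\rfloor.
\]
Then $\ell\to\infty$, and $r=\Theta(k^{\,2/3+j(n-2)/(3n-3)})$. The exponent tends to $(j+2)/3$ as $n$ grows.

Let $\mathcal V$, $\mathcal E$ and $\mathcal F$ be the vertices, edges and square faces of the grid $[L]^n$. Edges and faces are called \emph{cells}. Let $\mathcal F(e)$ be the set of faces containing the edge $e$, so $|\mathcal F(e)|<2n$. Fix a vertex $v_0$, and let $b_v$ be $1$ for $v=v_0$ and $0$ otherwise.

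\begin{defi}[Labels]
A label of a face is a pair $\{y,-y\}$ in $\Gamma$. A label of an edge $e$ is a tuple in $\Gamma^{\mathcal F(e)}$, taken modulo changes of sign in an even number of coordinates. For an edge label $\theta$, we obtain $-\theta$ by changing one sign. The distance between two labels is the least, over representatives, of the largest distance between corresponding coordinates. Thus $\dist(\theta,-\theta)\ge k\ell>8r$.

Given $y_f\in\Gamma$ for each $f\in\mathcal F(e)$, write $[y]_e$ for the resulting label of $e$. Fix a representative of every face label. For a label $\theta_e$ of $e$ and labels of its faces with representatives $y_f$, put $z_e=1$ if $\dist(\theta_e,-[y]_e)\le4r$, and $z_e=0$ otherwise.

A labelling of the cells containing a vertex $v$ is \emph{allowed} if $\dist(\theta_e,(-1)^{z_e}[y]_e)\le4r$ for every $e\ni v$, and $\sum_{e\ni v}z_e=b_v$ modulo $2$.
\end{defi}

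A face containing $v$ has exactly two edges at $v$. So being allowed does not depend on the choice of representatives.

\begin{obs}\label{robust}
Let $\varphi\in\Gamma^{\mathcal F}$, and let $z$ be any bits with $\sum_{e\ni v}z_e=b_v$. A labelling at $v$ is allowed if each of its labels is within $2r$ of the corresponding label $\{\pm\varphi_f\}$ or $(-1)^{z_e}[\varphi]_e$. To see this, choose representatives within $2r$ of the $\varphi_f$.
\end{obs}

The CNF $F_k$ has a variable $p_{u,\lambda}$ for every cell $u$ and label $\lambda$. It has the clause $\bigvee_\lambda p_{u,\lambda}$ for each cell. It also has the clause $\bigvee_u\bar p_{u,\lambda_u}$ for each labelling $(\lambda_u)$ at a vertex that is not allowed. Its size is $2^{O(k)}$.

\begin{lem}\label{upper}
$F_k$ has a depth-$j$ refutation of size $2^{O(k)}$.
\end{lem}
\begin{proof}
Order the labels of each cell. Say that $\lambda$ is \emph{selected} at $u$ by the literals $p_{u,\lambda}$ and $\bar p_{u,\lambda'}$ for $\lambda'<\lambda$. The sets selecting two different labels contain complementary literals.

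Number the vertices lexicographically, and let $S_t$ be the set of edges leaving the first $t$ vertices. Colour an edge by its direction and by the number of its lower end modulo $L^{n-1}$. There are at most $k^j$ colours, and the edges of each $S_t$ have distinct colours. Identify the colours with leaves of a complete $k$-ary tree of height $j$.

For a non-root node $\beta$ and a bit $c$, we define a disjunction $P_t(\beta,c)$. It says that the bits $z_e$ of the edges in $S_t$ with colours below $\beta$ have parity $c$.
\begin{itemize}
\item Let $\beta$ be a leaf that is the colour of some $e\in S_t$. There is a disjunct for each labelling of $e$ and its faces with $z_e=c$, namely the conjunction of the literals selecting it.
\item For any other leaf, $P_t(\beta,0)$ has the single disjunct $\top$, and $P_t(\beta,1)$ has none.
\item Let $\beta$ have children $\beta_1,\dots,\beta_k$. There is a disjunct for each $(c_1,\dots,c_k)$ of parity $c$. It is the conjunction of the duals of all disjuncts of the formulae $P_t(\beta_i,1-c_i)$.
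\end{itemize}
At height $i$ the disjuncts have depth at most $i+1$ and size $2^{O(k)}$.

Now let $\beta_1,\dots,\beta_k$ be the children of the root. For $\mathbf c\in\Ft^k$, let $\Sigma_{t,\mathbf c}$ be the sequent of all disjuncts of the formulae $P_t(\beta_i,1-c_i)$. It has depth at most $j$. By induction on $t$, we derive it for every $\mathbf c$ whose parity differs from the sum of $b$ over the first $t$ vertices. For $t=0$ these sequents have no variables and are true, so they have short proofs. For $t=L^n$ we obtain $\Sigma_{t,\mathbf 0}$. It consists of false formulae without variables, which we cut away.

For the induction step let $v$ be the $t$-th vertex. Let $H$ be the set of literals selecting some labelling at $v$, and let $\bar H$ be the set of their duals. It suffices to derive $\bar H\cup\Sigma_{t,\mathbf c}$ for each of the $2^{O(k)}$ sets $H$, since cuts on literals against the clauses $\bigvee_\lambda p_{u,\lambda}$ then remove $\bar H$. If the labelling is not allowed, $\bar H$ contains an initial clause.

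Otherwise, let $a(\beta)$ be the parity of the bits $z_e$ of the edges at $v$ with colours below $\beta$. Let $\{t',t''\}=\{t-1,t\}$, and let $Y$ be a disjunct of $P_{t'}(\beta,c)$. We claim that the sequent consisting of $\bar H$, $\bar Y$ and the disjuncts of $P_{t''}(\beta,c+a(\beta))$ has a proof of size $2^{O(k)}$.

At a leaf that is not the colour of an edge at $v$, this is an identity. At any other leaf, either $Y$ contradicts $H$, or $H$ contains the literals of $Y$ and of a disjunct of $P_{t''}(\beta,c+a(\beta))$. At an inner node, let $Y$ come from the tuple $(c_i)$. Let $Y'$ be the disjunct at time $t''$ for the tuple shifted by the values of $a$ at the children. The claim for the children, with $t'$ and $t''$ exchanged, gives $\bar H\cup\{\bar Y,Z\}$ for each conjunct $Z$ of $Y'$, after an $\vee$ step. An $\wedge$ step finishes the claim.

Put $\mathbf a=(a(\beta_i))_i$. Its parity is $b_v$, so $\Sigma_{t-1,\mathbf c+\mathbf a}$ has been derived. Cutting each of its formulae against the claim gives $\bar H\cup\Sigma_{t,\mathbf c}$.
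\end{proof}

\subsection{Operators that falsify $\bar F_k$}

We identify sets with vectors over $\Ft$. For $W\subseteq\mathcal V$, let $\partial W$ be its edge boundary. For $K\subseteq\mathcal E$, let $\delta K$ be the set of faces with an odd number of edges in $K$. The faces generate the cycle space of the grid, so $\delta K=0$ exactly when $K$ is some $\partial W$.

\begin{lem}\label{grid}
\leavevmode
\begin{enumerate}
\item Every $\sigma$ in the image of $\delta$ equals $\delta K_\sigma$ for some $K_\sigma$ with $|K_\sigma|\le L|\sigma|$.
\item The smaller side of a cut $\partial W$ has at most $2L|\partial W|$ vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Join $a\in\mathcal V$ to $v\in\mathcal V$ by changing the coordinates in increasing order. An edge in direction $i$ lies on at most $L^{n+1}$ of these routes, since it fixes the coordinates of $v$ below $i$ and those of $a$ above $i$. So $|W|\,|\mathcal V\setminus W|\le L^{n+1}|\partial W|$, which gives (2).

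For (1), the routes from $a$ form a spanning tree. By adding a cut, choose $K$ disjoint from this tree with $\delta K=\sigma$. For an edge $e$ in direction $i$, the routes to its two ends run in parallel after stage $i$ and bound a strip of faces. If $e\in K$, this strip contains a face of $\sigma$. Suppose a face with directions $i<i'$ lies in the strip for $(a,e)$. It then fixes the direction of $e$, the coordinates of $e$ below $i'$, and the coordinates of $a$ above $i'$. This leaves at most $L^{n+1}$ pairs $(a,e)$. So $|K|\le L|\sigma|$ on average over $a$.
\end{proof}

Call $\sigma\in\operatorname{im}\delta$ \emph{light} if $|\sigma|\le D$, and fix the sets $K_\sigma$. Suppose that $|K|\le2n$, and that $\sigma$ and $\sigma+\delta K$ are light. Then $K_\sigma+K+K_{\sigma+\delta K}$ is a cut with at most $2LD+2n$ edges. Its smaller side has fewer than $L^n/4$ vertices. Let $\sgn(K,\sigma)$ be $-1$ if that side contains $v_0$, and $1$ otherwise.

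The sum of two such sides has fewer than $L^n/2$ vertices, so it is the smaller side of the sum of the cuts. Hence, whenever all three signs are defined,
\begin{equation}\label{cocycle}
\sgn(K+K',\sigma)=\sgn(K,\sigma)\,\sgn(K',\sigma+\delta K).
\end{equation}
For a single edge, put $\sgn(e,\sigma)=1$ where it is not yet defined. Then always $\sgn(e,\sigma)=\sgn(e,\sigma+\delta e)$.

Let $\cH_\sigma$ be the space of real functions of $\varphi\in\Gamma^{\mathcal F}$ that are odd in $\varphi_f$ for $f\in\sigma$, and even in $\varphi_f$ for the other faces. We work in the orthogonal sum $\cH=\bigoplus_{\sigma\in\operatorname{im}\delta}\cH_\sigma$.

For a function $g$ on the labels of a cell $u$, we define an operator $g[u]$. For a face $f$ it is multiplication by $g(\{\pm\varphi_f\})$. For an edge $e$, write $g=g^++g^-$ with $g^\pm(-\theta)=\pm g^\pm(\theta)$, and put
\[
g[e]\,\psi=\big(g^+([\varphi]_e)+\sgn(e,\sigma)\,g^-([\varphi]_e)\big)\,\psi\qquad\text{for }\psi\in\cH_\sigma.
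\]
The first summand lies in $\cH_\sigma$ and the second in $\cH_{\sigma+\delta e}$. So $g[e]$ is multiplication by $g([\varphi]_e)$ on the sum of the spaces with $\sgn(e,\sigma)=1$, and by $g(-[\varphi]_e)$ on the sum of the others. In particular, $g\mapsto g[u]$ preserves sums, products and inequalities.

With $\Delta_f$ the Laplacian in the coordinate $f$, put
\[
E=\prod_{f\in\mathcal F}\Big(I+\frac{\Delta_f}{100n}\Big),\qquad T=\mathrm e^{r}E^{-1}.
\]
Both operators preserve every $\cH_\sigma$. By Lemma~\ref{graph}, $E\succeq(1+1/(4400n\ell^2))^{|\sigma|}I$ on $\cH_\sigma$. Since $D/\ell^2\ge9r/\eta^3$, a small enough $\eta$ ensures that
\begin{equation}\label{heavy}
T\preceq I/10\quad\text{on }\cH_\sigma\text{ whenever }|\sigma|>D-4n^2.
\end{equation}

For a set $J$ of at most $2n$ edges, a \emph{$J$-orbit} is a set $O=\{\sigma+\delta K:K\subseteq J\}$. It is \emph{light} if all its members are. The space $\cH_O=\bigoplus_{\sigma\in O}\cH_\sigma$ is invariant under $T$ and under $g[u]$ for $u\in J\cup\mathcal F$.

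\begin{lem}\label{untwist}
For a light $J$-orbit $O$ there are $z\in\Ft^J$ and an orthogonal involution $U$ of $\cH_O$ with the following properties.
\begin{enumerate}
\item $U$ commutes with $T$ and with every $g[f]$.
\item For $e\in J$, the operator $Ug[e]U$ is multiplication by $g((-1)^{z_e}[\varphi]_e)$.
\item If $J$ contains all the edges at $v$, then $\sum_{e\ni v}z_e=b_v$.
\end{enumerate}
\end{lem}
\begin{proof}
If $K\subseteq J$ is a cut, then $\sgn(K,\sigma)$ does not depend on $\sigma\in O$. By \eqref{cocycle} it is a character on the space of such cuts. Extend it to a character $K\mapsto(-1)^{z\cdot K}$ of $\Ft^J$. The cut $\partial\{v\}$ gives (3).

Fix $\sigma_0\in O$, and put $d(\sigma_0+\delta K)=(-1)^{z\cdot K}\sgn(K,\sigma_0)$. By \eqref{cocycle}, this is well defined and satisfies $\sgn(e,\sigma)=(-1)^{z_e}d(\sigma)d(\sigma+\delta e)$. Let $U$ act on $\cH_\sigma$ as the scalar $d(\sigma)$.
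\end{proof}

To the literals $p_{u,\lambda}$ and $\bar p_{u,\lambda}$ respectively we assign the following functions on the labels of $u$:
\[
h(\mu)=\min\{r,\max\{0,\dist(\mu,\lambda)-r\}\},\qquad
\bar h(\mu)=\max\{0,r-\dist(\mu,\lambda)\}.
\]
Both are $1$-Lipschitz, and at each $\mu$ one of them vanishes. For a literal $a$ with cell $u$ and function $h_a$, put
\[
A_a=(\mathrm e^{h_a})[u],\qquad X_a=I+(A_a:T).
\]
Then $X_a:X_{\bar a}\preceq(I+A_a):(I+A_{\bar a})\preceq2I$. Literals not occurring in $F_k$ get $X_a=I$.

\begin{lem}\label{local}
On $\cH_O$, for a light $J$-orbit $O$, the operators $I$, $T$ and the $A_a$ with cells in $J\cup\mathcal F$ form a compatible set.
\end{lem}
\begin{proof}
By Lemma~\ref{untwist} we may take $I$ and each $A_a$ to be multiplication by $\mathrm e^h$. Here $h$ depends on fewer than $2n$ coordinates of $\varphi$, and is $1$-Lipschitz in each. It suffices to check compatibility on the space of all functions of $\varphi$.

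A product $AC^{-1}B$ is positive definite unless exactly one of $A,B,C$ is $T$. In that case, up to transposition, it is one of
\[
\mathrm e^{h}T^{-1}\mathrm e^{h'}=\mathrm e^{(h+h')/2}\big(\mathrm e^{g}T^{-1}\mathrm e^{-g}\big)\mathrm e^{(h+h')/2},
\qquad
\mathrm e^{h}\mathrm e^{-h'}T=\mathrm e^{g}\big(\mathrm e^{g}T\mathrm e^{-g}\big)\mathrm e^{g},
\]
where $g=(h-h')/2$. The two bracketed operators are inverse to each other. So it is enough to show that $\mathrm e^gE\mathrm e^{-g}$ is accretive.

The absolute row and column sums of $\mathrm e^g\Delta_f\mathrm e^{-g}$ are at most $3+3\mathrm e<12$, and hence so is its norm. Thus $\mathrm e^gE\mathrm e^{-g}=Y\otimes E'$, where $Y$ acts on the at most $4n$ coordinates of $g$ and $E'$ is positive definite. We have $\|Y-I\|\le(1+0.12/n)^{4n}-1<1$. So $Y$ is accretive, and therefore so is $Y\otimes E'$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{lower}]
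Lemma~\ref{upper} gives the refutations.

We first show that $I$ and the $X_a$ are compatible. Take three of them, and let $J$ consist of the edges among their cells. The space $\cH$ is the orthogonal sum of the invariant spaces $\cH_O$ over the $J$-orbits $O$. On a light orbit, apply Lemmas~\ref{local} and~\ref{closure}. On any other orbit all members have size greater than $D-4n^2$, so $I\preceq X_a\preceq1.1\,I$ by \eqref{heavy}. The triple product is then within $1.1^3-1<1$ of $I$, and so it is accretive.

Let $\psi\in\cH_0$ be a constant function of norm $1$, so that $T^{-1}\psi=\mathrm e^{-r}\psi$. Consider a term of $\bar F_k$ with literals $a_1,\dots,a_q$. Let $J$ consist of the edges among its cells, and let $O$ be the $J$-orbit of $0$. This orbit is light.

After conjugation by $U$, the $A_{a_i}$ act on $\cH_O$ by multiplication. At every $\varphi$, one of them takes the value $\mathrm e^r$. For a term $\bigwedge_\lambda\bar p_{u,\lambda}$, take $\lambda$ to be the label of $u$ at $\varphi$. For a labelling that is not allowed, Obs.~\ref{robust} and Lemma~\ref{untwist} give a label more than $2r$ from the label at $\varphi$. Hence $\sum_iA_{a_i}\succeq\mathrm e^rI$ on $\cH_O$.

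Two uses of \eqref{swi} give $(A:T)+(B:T')\succeq(A+B):(T:T')$ for compatible operators. So on $\cH_O$,
\[
\sum_iX_{a_i}\succeq\Big(\sum_iA_{a_i}\Big):(T/q),
\qquad\text{whence}\qquad
\Big\langle\psi,\Big(\sum_iX_{a_i}\Big)^{-1}\psi\Big\rangle\le(1+q)\,\mathrm e^{-r}.
\]
Summing over the terms gives $\langle\psi,\val(\bar F_k)^{-1}\psi\rangle\le2^{O(k)}\mathrm e^{-r}$.

By Lemma~\ref{sound}, a $\KS$ proof of $\bar F_k$ of size $N$ makes this quantity at least $1/(2N^2)$. So $N\ge\mathrm e^{r/2}2^{-O(k)}=2^{\Omega(r)}$, as $r/k\to\infty$. Choosing $n$ large gives the stated exponent.
\end{proof}

\section{Conclusions}

Dag-like Resolution can be simulated in $\KS$ in polynomial size when it is narrow. At quasipolynomial cost the same holds for Resolution$(f)$ with polylogarithmic $f$, and for cut-free Gentzen systems on formulae of polylogarithmic depth. With both axioms and cuts, polynomial simulation ends at depth two or earlier.

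The simulation first claimed in \cite{Das12} remains open for wide clauses. The factor $w^{O(w)}$ in Thm.~\ref{main} comes from the orders in which literals can be acquired and dropped.

\begin{qu}
Does $\KS$ polynomially simulate Resolution of unrestricted width? Can $w^{O(w)}$ at least be replaced by $2^{O(w)}$?
\end{qu}

Thm.~\ref{quasi} does not cover refutations with axioms, and Thm.~\ref{lower} does not exclude a quasipolynomial bound whose exponent grows with the depth.

\begin{qu}
Does $\KS$ quasipolynomially simulate sequent refutations of each fixed depth? Does it do so at depth one?
\end{qu}

\begin{thebibliography}{99}
\bibitem{AD} W.~N. Anderson and R.~J. Duffin. Series and parallel addition of matrices. \emph{J. Math. Anal. Appl.} 26, 1969.
\bibitem{BIW} E.~Ben-Sasson, R.~Impagliazzo and A.~Wigderson. Near optimal separation of tree-like and general resolution. \emph{Combinatorica} 24, 2004.
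\bibitem{BT} K.~Br\"unnler and A.~Tiu. A local system for classical logic. \emph{LPAR}, 2001.
\bibitem{BG} P.~Bruscoli and A.~Guglielmi. On the proof complexity of deep inference. \emph{ACM Trans. Comput. Log.} 10(2), 2009.
\bibitem{BGGP} P.~Bruscoli, A.~Guglielmi, T.~Gundersen and M.~Parigot. Quasipolynomial normalisation in deep inference via atomic flows and threshold formulae. arXiv:0903.5392.
\bibitem{CV} M.~Coudron and T.~Vidick. Interactive proofs with approximately commuting provers. \emph{ICALP}, 2015. arXiv:1510.00102.
\bibitem{Das12} A.~Das. Complexity of deep inference via atomic flows. \emph{CiE}, 2012.
\bibitem{Das14} A.~Das. On the pigeonhole and related principles in deep inference and monotone systems. \emph{CSL-LICS}, 2014.
\bibitem{Das15} A.~Das. On the relative proof complexity of deep inference via atomic flows. \emph{Log. Methods Comput. Sci.} 11(1:4), 2015. arXiv:1502.05860.
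\bibitem{Das16} A.~Das. From positive and intuitionistic bounded arithmetic to monotone proof complexity. \emph{LICS}, 2016.
\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle} 12, 1963.
\bibitem{Fen} P.~M. Fenwick. A new data structure for cumulative frequency tables. \emph{Softw. Pract. Exper.} 24, 1994.
\bibitem{GIRS} N.~Galesi, D.~Itsykson, A.~Riazanov and A.~Sofronova. Bounded-depth Frege complexity of Tseitin formulas for all graphs. \emph{MFCS}, 2019.
\bibitem{GG} A.~Guglielmi and T.~Gundersen. Normalisation control in deep inference via atomic flows. \emph{Log. Methods Comput. Sci.} 4(1), 2008.
\bibitem{Jer} E.~Je\v r\'abek. Proof complexity of the cut-free calculus of structures. \emph{J. Logic Comput.} 19(2), 2009.
\bibitem{Kra} J.~Kraj\'\i\v cek. On the weak pigeonhole principle. \emph{Fund. Math.} 170, 2001.
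\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava. Interlacing families I: bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182, 2015. arXiv:1304.4132.
\bibitem{Sav} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.} 4, 1970.
\end{thebibliography}

\end{document}
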